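# A short proof of the Bennett–Bohman theorem on random greedy independent sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bennett and Bohman proved that the random greedy algorithm finds an independent set of size $\Omega(N(\log N/D)^{1/(r-1)})$ in an $N$-vertex, $r$-uniform, $D$-regular hypergraph with $D>N^\epsilon$ and small codegrees. We give a short, self-contained proof of the full theorem, including its failure probability $\exp(-N^{\Omega(1)})$. We divide each degree by a power of the actual number of available vertices, which makes the nonlinear terms in its evolution cancel. What remains is one moment calculation and one supermartingale. The only tail bound we quote is Markov's inequality.

## 1. Introduction

Let $\mathcal H$ be an $r$-uniform hypergraph on a set $V$ of $N$ vertices. A set is *independent* if it contains no edge. The *random greedy process* starts with $I_0=\emptyset$. Given $I_i$, let

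$$V_i=\{v\in V\setminus I_i: I_i\cup\{v\}\text{ is independent}\},\qquad n_i=|V_i|.$$

If $V_i$ is empty, the process stops. Otherwise it adds a uniformly random vertex of $V_i$ to $I_i$ to form $I_{i+1}$.

The *link* of $A\subseteq V$ is $L(A)=\{e\setminus A: A\subseteq e\in\mathcal H\}$, and we write $L(v)=L(\{v\})$. Put

$$\Delta_\ell=\max_{|A|=\ell}|L(A)|,\qquad \Gamma=\max_{u\ne v}|L(u)\cap L(v)|.$$

**Theorem 1 (Bennett and Bohman [2, Theorem 1.1]).** *Fix $r\ge3$ and $\epsilon>0$. Suppose that $\mathcal H$ is $D$-regular with $D>N^\epsilon$, that $\Delta_\ell<D^{\frac{r-\ell}{r-1}-\epsilon}$ for $2\le\ell\le r-1$, and that $\Gamma<D^{1-\epsilon}$. Then, with probability $1-\exp(-N^{\Omega(1)})$, the random greedy process produces an independent set of size*

$$\Omega\Big(N\Big(\frac{\log N}{D}\Big)^{1/(r-1)}\Big).$$

### Previous work

Theorem 1 generalises the lower bounds on the length of the triangle-free process, due to Bohman [4], and of the $H$-free process, due to Bohman and Keevash [5]. Bennett and Priestley [3] extended the analysis to almost regular, non-uniform hypergraphs with weaker codegree conditions. All these proofs use the differential equation method. To my knowledge, the proof in [2] is the simplest previous proof of Theorem 1.

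The existence of independent sets of this size in sparse hypergraphs goes back to [1, 8]. See [12] for a short proof in the locally sparse case, and [11] for the best known constant. Those arguments use other constructions and do not analyse the random greedy process.

### What is new

The contribution is the proof. It is still a martingale argument, but most of the apparatus of [2] is no longer needed.

| | Proof in [2] | Proof here |
|---|---|---|
| Number of available vertices | a trajectory and a martingale | neither is needed |
| Vertex degrees | separate martingales for created and destroyed edges, following nonlinear differential equations | one kind of supermartingale, following a linear recurrence that need not be solved |
| Set degrees and codegrees | two inductions, each with its own martingales | one moment calculation |
| Error bounds | $r$ functions subject to six kinds of differential inequality | one geometric sequence |
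| Quoted tail bounds | Freedman's inequality and two Hoeffding-type inequalities | Markov's inequality |

The main idea is as follows. The edges at a vertex that still have $j$ other vertices to be chosen are destroyed at $j$ times the rate at which a single vertex becomes unavailable. The quantity $n_i^j$ decays at that same rate. So in the ratio of the two, the losses cancel.

Several ingredients have precedents. Variables are compared with the actual number of available elements in Bohman and Keevash's fine analysis of the triangle-free process [6]. Moment arguments like Lemma 4 were used for other greedy processes by Bohman and Warnke [7] and, for families similar to ours, by Glock, Joos, Kim, Kühn and Lichev [10]. The exponential moment bound is the standard one behind Freedman's inequality [9]. No result from these papers is assumed.

We prove the following quantitative form. The extra flexibility in its hypotheses is not new; compare [3].

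**Theorem 2.** *For every $r\ge3$ there are $c,K_0>0$ such that the following holds. Let $K\ge K_0$ be an integer, and put $k=r-1$ and $\eta=K^{-6r}$. Suppose that, for some $d>0$,*

- **(H1)** $(1-\eta)d^k\le |L(v)|\le d^k$ *for every vertex $v$;*
- **(H2)** $\Delta_\ell\le\eta d^{r-\ell}$ *for $2\le \ell\le r-1$;*
- **(H3)** $\Gamma\le\eta d^k$.

*Then, with probability at least $1-N^re^{-K/2}$, the number of steps of the process is at least*

$$m=\big\lfloor (N/d)(c\log K)^{1/k}\big\rfloor .$$

Theorem 1 follows by taking $d=D^{1/k}$ and $K=\lfloor D^{\epsilon/(6r)}\rfloor$, since then $\eta\ge D^{-\epsilon}$ and $K\ge N^{\epsilon^2/(6r)}-1$.

### Conventions

Constants in $O(\cdot)$ depend only on $r$. In Section 4 we choose $C\ge1$ large compared with them. We set $c=1/(2C)$, and take $K_0$ sufficiently large last of all. Put

$$T=(md/N)^k,\qquad \rho=K/d.$$

We have $1\le\Delta_{r-1}\le\eta d$, so $d\ge1/\eta$. Also $k(1-\eta)d^k\le k|L(v)|\le N\Delta_2\le N\eta d^{k-1}$, so $N/d\ge1/\eta$. Consequently

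$$1\le T\le c\log K,\qquad 1/\eta\le m\le N,\qquad \rho\le K^{-4},\qquad T^2/m\le K^{-4}. \tag{1}$$

## 2. Overlaps are rare

For vertices $u,v$, possibly equal, let $P(u,v)$ be the multiset of unions $a\cup b$, with one member for each pair $(a,b)$ such that

$$a\in L(u),\qquad b\in L(v),\qquad a\cap b\neq\emptyset,\qquad (u,a)\ne(v,b).$$

The *overlap families* are the multisets $P(u,v)$ and the links $L(A)$ with $2\le|A|\le k$. There are $O(N^k)$ of them. Their members are nonempty, have at most $2r$ vertices, and are always counted with multiplicity.

**Lemma 3.** *For every $S\subseteq V$ and $w\ge1$, an overlap family has $O(\eta d^w)$ members $F$ with $S\subseteq F$ and $|F\setminus S|=w$.*

*Proof.* For $L(A)$ this is (H2) applied to $A\cup S$, which has $r-w$ vertices if any such $F$ exists.

For $P(u,v)$ we may assume $|S|\le 2r$. We use the following observation. Given a vertex $x$ and a set $U$ of size $O(1)$, the number of $a\in L(x)$ with $|a\setminus U|=t$ is $O(d^t)$, and it is $O(\eta d^t)$ if $0<t<k$. Indeed, there are $O(1)$ choices for $a\cap U$, and each fixes $r-t$ vertices of the edge $a\cup\{x\}$. This determines $a$ if $t=0$, and otherwise (H1) or (H2) applies.

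Now choose $a$ first and $b$ second. Put $t=|a\setminus S|$ and $t'=|b\setminus(S\cup a)|$, so that $t+t'=w$. The observation gives $O(\eta d^w)$ pairs for which $t$ or $t'$ lies strictly between $0$ and $k$. The same holds with the roles of $a$ and $b$ exchanged. There are three cases.

- If $S\neq\emptyset$, then $a\cup b$ has vertices both inside and outside $S$. Since $a$ meets $b$, the same is true of $a$ or of $b$. So $0<t<k$, after exchanging roles if necessary.
- If $S=\emptyset$ and $a\ne b$, then $0<t'<k$.
- If $S=\emptyset$ and $a=b$, then $u\ne v$ and $w=k$, and (H3) gives the bound. ∎

Call $I\subseteq V$ *sparse* if, for every overlap family $\mathcal F$ and every $j\ge1$,

$$\#\{F\in\mathcal F:|F\setminus I|\le j\}\le K^{-4}\rho^{-j}. \tag{2}$$

Subsets of sparse sets are sparse. Let $\tau$ be the first time $i$ at which $i=m$ or $n_i<m/\rho$.

**Lemma 4.** *The set $I_\tau$ is sparse with probability $1-O(N^kK^{-K})$.*

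*Proof.* Each of the first $\tau$ steps selects any given vertex with conditional probability at most $\rho/m$. There are at most $m^{|W|}$ ways to assign distinct steps to the vertices of a set $W$. Hence

$$\mathbb P(W\subseteq I_\tau)\le\rho^{|W|}. \tag{3}$$

Fix an overlap family $\mathcal F$ and put

$$Y=\sum_{F\in\mathcal F}\ \sum_{W\subsetneq F}\rho^{|F\setminus W|}\,\mathbf 1[W\subseteq I_\tau].$$

For $j\ge1$, each member with $|F\setminus I_\tau|\le j$ contributes at least $\rho^j$ to $Y$. So it suffices to show that $\mathbb P(Y>K^{-4})\le K^{-K}$.

Expand $Y^K$ and apply (3). Writing $U_t=W_1\cup\dots\cup W_{t-1}$, we obtain

$$\mathbb E Y^K\le\sum_{(F_1,W_1),\dots,(F_K,W_K)}\ \prod_{t=1}^K\rho^{|F_t\setminus W_t|+|W_t\setminus U_t|}.$$

Given a set $U$ of size at most $2rK$, group the pairs $(F,W)$ according to $S=W\cap U$. There are $O(K^{2r})$ possibilities for $S$, and $O(1)$ sets $W$ for each $F$. Moreover $|F\setminus W|+|W\setminus U|=|F\setminus S|\ge1$. So Lemma 3 gives

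$$\sum_{(F,W)}\rho^{|F\setminus W|+|W\setminus U|}\le O(K^{2r})\sum_{w=1}^{2r}\eta (d\rho)^w=O(\eta K^{4r})\le K^{-5}.$$

Summing over $(F_K,W_K),\dots,(F_1,W_1)$ in that order yields $\mathbb EY^K\le K^{-5K}$. Markov's inequality finishes the proof. ∎

## 3. One step of the process

For $v\in V$ and $1\le j\le k$, define at time $i$

$$X_j(v)=\#\{a\in L(v): |a\setminus I_i|=j\text{ and } I_i\cup a\text{ is independent}\},\qquad Z_j(v)=\Big(\frac m{n_i}\Big)^jX_j(v).$$

If $a$ is counted by $X_j(v)$, then $a\setminus I_i\subseteq V_i$. We compare $Z_j(v)$ with the numbers $z_j(i)$ defined by

$$z_j(0)=T\cdot\mathbf 1[j=k],\qquad z_j(i+1)=z_j(i)+\frac{j+1}{m}\,z_{j+1}(i). \tag{4}$$

By convention, $X_{k+1}=Z_{k+1}=z_{k+1}=0$. For $i\le m$, induction gives $0\le z_j(i)\le T(1+k/m)^i=O(T)$. The permitted error is

$$\delta_i=K^{-1}(1+CT/m)^i.$$

Since $e^{CT}\le K^{1/2}$, we have $K^{-1}\le\delta_i\le K^{-1/2}$ for $i\le m$.

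Call a time $i\le m$ *good* if the process reaches it and

- **(G1)** $n_i\ge m/\rho$;
- **(G2)** $I_i$ is sparse;
- **(G3)** $|Z_j(v)-z_j(i)|\le\delta_i$ for all $v\in V_i$ and $1\le j\le k$.

For the rest of this section, condition on the history up to a good time $i<m$. We write $I,n,z_j,\delta$ for the values at time $i$, and use primes for values at time $i+1$. Note that $Z_j(v)=O(T)$ for $v\in V_i$.

For $B\subseteq V_i$, let

$$Q(B)=B\cup\{y\in V_i: I\cup B\cup\{y\}\text{ is not independent}\}.$$

**Lemma 5.** *If $B\subseteq V_i$ has size $j$, where $1\le j\le k$, and $I\cup B$ is independent, then*

$$\frac{|Q(B)|}{n}=\frac{jz_1+O(\delta)}{m}.$$

*Proof.* Let $\beta=K^{-4}/\rho$ be the bound in (2) for members with at most one vertex outside $I$. By (1) and (G1), $1\le\beta\le\delta n/m$.

Consider the pairs $(u,a)$ such that $u\in B$ and $a$ is counted by $X_1(u)$. By (G3), there are $(jz_1+O(\delta))n/m$ of them. Map each pair to the unique vertex of $a\setminus I$, which lies in $Q(B)$. It suffices to show that this map is a bijection up to $O(\beta)$ exceptions.

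If distinct pairs $(u,a)$ and $(v,b)$ have the same image, they give a member $a\cup b$ of $P(u,v)$ with just one vertex outside $I$. By (2), there are $O(\beta)$ such coincidences.

Conversely, let $y\in Q(B)\setminus B$, and take an edge $e\subseteq I\cup B\cup\{y\}$. Both $I\cup B$ and $I\cup\{y\}$ are independent, so $y\in e$ and $A=e\cap B$ is nonempty. If $A=\{u\}$, then $y$ is the image of $(u,e\setminus\{u\})$. Otherwise $L(A)$ is an overlap family, and $y$ is the only vertex outside $I$ of its member $e\setminus A$. By (2), at most $|B|+O(\beta)=O(\beta)$ vertices of $Q(B)$ lie outside the image. ∎

Let $y$ now be the next vertex chosen. Since $V_{i+1}=V_i\setminus Q(\{y\})$, Lemma 5 shows that, *for every outcome*,

$$\frac{n'}{n}=1-\frac{z_1+O(\delta)}m. \tag{5}$$

In particular, $n'>0$.

**Lemma 6.** *Fix $v\in V_i$ and $1\le j\le k$. Let $\xi=(Z_j'(v)-z_j')-(Z_j(v)-z_j)$ if $y\ne v$, and let $\xi=0$ if $y=v$. Then*

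$$\mathbb E\, e^{\pm K^2\xi}\le 1+O(K^2T\delta/m).$$

*Proof.* Write $Z=Z_j(v)$. A set $a$ enters the count $X_j(v)$ exactly when it was counted by $X_{j+1}(v)$ and $y\in a\setminus I$. A set $a$ counted by $X_j(v)$ leaves the count exactly when $y\in Q(a\setminus I)$.

Let $g$ and $\ell$ be the numbers of sets that enter and leave, each multiplied by $(m/n)^j$. By (G3), (4) and Lemma 5,

$$\mathbb E g=\frac{j+1}mZ_{j+1}(v)=z_j'-z_j+O(\delta/m),\qquad \mathbb E\ell=Z\,\frac{jz_1+O(\delta)}m .$$

In particular, $\mathbb E(g+\ell)=O(T^2/m)$. Put $h=(n/n')^j-1$. By (5) and (1), for every outcome,

$$h=\frac{jz_1+O(\delta)}m .$$

Since $Z'=(1+h)(Z+g-\ell)$, we have

$$Z'-Z=g+(hZ-\ell)+h(g-\ell). \tag{6}$$

*The mean of $\xi$.* The main terms of $\mathbb E(hZ)$ and $\mathbb E\ell$ cancel, leaving $O(T\delta/m)$. The last term of (6) has mean $O(T^3/m^2)=O(T\delta/m)$. Thus

$$\mathbb E(Z'-Z)=z'_j-z_j+O(T\delta/m).$$

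The outcome $y=v$ has probability $1/n\le\rho/m\le\delta/m$. It gives $Z'=0$, so it changes $Z-z_j$ by $O(T)$. Discarding this outcome, we still have $\mathbb E\xi=O(T\delta/m)$.

*The size of $\xi$.* Suppose that $y\neq v$ and that $a$ enters or leaves the count.

- If $y\in a$, then $a\setminus\{y\}$ is a member of $L(\{v,y\})$ with at most $j$ vertices outside $I$.
- If $y\notin a$, then $a$ leaves the count, so some $b\in L(y)$ lies in $I\cup a$. As $y\in V_i$, we have $b\not\subseteq I$, so $b$ meets $a$. The pair $(a,b)$ thus gives a member of $P(v,y)$ with $j$ vertices outside $I$.

By (2) and (G1),

$$g+\ell\le 2K^{-4}\rho^{-j}(m/n)^j\le2K^{-4}.$$

Equations (4) and (6) give $|\xi|=O(g+\ell+T^2/m)$. Hence $|\xi|=O(K^{-4})$ for every outcome, and $\mathbb E|\xi|=O(T^2/m)$. It follows that $K^4\,\mathbb E\xi^2=O(T^2/m)$.

Finally, $|K^2\xi|\le1$, and $e^x\le1+x+x^2$ for $|x|\le1$. Therefore

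$$\mathbb E\,e^{\pm K^2\xi}\le1+O(K^2T\delta/m)+O(T^2/m).$$

This proves the lemma, because $T\le K\le K^2\delta$. ∎

## 4. Proof of Theorem 2

The implicit constants in Section 3 do not depend on $C$: they used only (1), $c\le 1$ and $K^{-1}\le\delta_i\le1$. Since $\delta_{i+1}-\delta_i=CT\delta_i/m$, we may choose $C$ so large that, at every good time $i<m$, equation (5) and Lemma 6 give

$$n_{i+1}\ge e^{-CT/m}\,n_i,\qquad \mathbb E\big[e^{\pm K^2\xi}\mid I_0,\dots,I_i\big]\le e^{K^2(\delta_{i+1}-\delta_i)}. \tag{7}$$

Fix $v$ and $j$. For $i<m$, let $\xi_i$ be the variable of Lemma 6 if time $i$ is good and $v\in V_i$, and let $\xi_i=0$ otherwise. Put $M_i=\xi_0+\dots+\xi_{i-1}$. Iterating (7) gives $\mathbb E\,e^{\pm K^2M_i}\le e^{K^2(\delta_i-\delta_0)}$. By Markov's inequality, the bound

$$|M_i|\le\delta_i-\delta_0/2 \tag{8}$$

fails with probability at most $2e^{-K^2\delta_0/2}=2e^{-K/2}$.

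Let $\mathcal E$ be the event that $I_\tau$ is sparse and (8) holds for all $v$, $j$ and $i\le m$. By Lemma 4 and a union bound, $\mathcal E$ fails with probability at most

$$O(N^kK^{-K})+O(N^2e^{-K/2})\le N^re^{-K/2}.$$

We show by induction that, on $\mathcal E$, every time $i$ with $0\le i\le m$ is good. Suppose that all earlier times are good. Then the process reaches time $i$, and we check the three conditions.

**(G1)** By (7),

$$n_i\ge Ne^{-CT}\ge NK^{-1/2}\ge NT^{1/k}/K=m/\rho.$$

**(G2)** Condition (G1) held at all earlier times, so $i\le\tau$. Thus $I_i\subseteq I_\tau$ is sparse.

**(G3)** A vertex $v\in V_i$ was available at every earlier time and was never chosen. So $Z_j(v)-z_j(i)$ equals its initial value plus $M_i$. By (H1), the initial value has absolute value at most $\eta T\le\delta_0/2$. Now (8) gives $|Z_j(v)-z_j(i)|\le\delta_i$.

Hence time $m$ is good, and the process makes at least $m$ steps. This proves Theorem 2, and with it Theorem 1. ∎

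**Remark.** The trajectories found in [2] were not needed, but they follow at once. With $(i)_s$ denoting the falling factorial, the solution of (4) is

$$z_j(i)=T\binom kj\frac{(i)_{k-j}}{m^{k-j}}.$$

Thus $\sum_{t<i}z_1(t)/m=T(i)_k/m^k=(id/N)^k+O(T/m)$. Multiplying the estimates (5), we find that on $\mathcal E$, for all $i\le m$,

$$n_i=\big(1+O(K^{-1/2})\big)\,N\exp\big(-(id/N)^{r-1}\big).$$

## References

1. M. Ajtai, J. Komlós, J. Pintz, J. Spencer and E. Szemerédi, Extremal uncrowded hypergraphs, *J. Combin. Theory Ser. A* 32 (1982), 321–335.
2. P. Bennett and T. Bohman, A note on the random greedy independent set algorithm, *Random Structures Algorithms* 49 (2016), 479–502; arXiv:1308.3732.
3. P. Bennett and A. Priestley, The sunflower-free process, arXiv:2509.16355.
4. T. Bohman, The triangle-free process, *Adv. Math.* 221 (2009), 1653–1677.
5. T. Bohman and P. Keevash, The early evolution of the $H$-free process, *Invent. Math.* 181 (2010), 291–336.
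6. T. Bohman and P. Keevash, Dynamic concentration of the triangle-free process, *Random Structures Algorithms* 58 (2021), 221–293.
7. T. Bohman and L. Warnke, Large girth approximate Steiner triple systems, arXiv:1808.01065.
8. R. Duke, H. Lefmann and V. Rödl, On uncrowded hypergraphs, *Random Structures Algorithms* 6 (1995), 209–212.
9. D. Freedman, On tail probabilities for martingales, *Ann. Probab.* 3 (1975), 100–118.
10. S. Glock, F. Joos, J. Kim, M. Kühn and L. Lichev, Conflict-free hypergraph matchings, arXiv:2205.05564.
11. J. Schillewaert and J. Verstraëte, Maximal independent sets in set systems, arXiv:2611.20167.
12. J. Verstraëte and C. Wilson, Independent sets in hypergraphs, *Random Structures Algorithms* 68 (2026); arXiv:2409.19908.
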